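# Secure sensing and communication without keys: a short proof by a random tree code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günlü, Bloch, Schaefer and Yener determined the secrecy–distortion region of integrated sensing and communication over physically degraded and reversely physically degraded channels. Their proof, like its predecessors for wiretap channels with feedback, extracts a key from the feedback, uses it as a one-time pad, and chains many blocks. We show that none of these steps is needed. Shannon's random code, with the past feedback added to the address of each code symbol, is already strongly secret, and one application of Jensen's inequality proves this. It attains the degraded region. Applied to longer letters, it gives the reversely degraded region and the general inner bound.

## 1. The theorem

All alphabets are finite, logarithms are natural, and rates are nonnegative.

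### Model

We use the model of [1]. A memoryless channel $P_{Y_1Y_2|S_1S_2X}$ has i.i.d. states $(S_1,S_2)$. Write

$$B=(Y_1,S_1),\qquad Z=(Y_2,S_2),\qquad F=Y_1 .$$

Bob observes $B$ and Eve observes $Z$. The part of Bob's observation that is fed back is $F$. Let $W(b,z|x)$ be the resulting channel from $X$ to $(B,Z)$.

The transmitter has a uniform message $M=(M_1,M_2)\in\mathcal M=\mathcal M_1\times\mathcal M_2$. It chooses $X_i$ from $M$ and the feedback $(Y_1^{i-1},Y_2^{i-1})$. At the end it estimates $S_1^n$ and $S_2^n$ from $(X^n,Y_1^n,Y_2^n)$. Bob decodes $M$ from $B^n$.

A tuple $(R_1,R_2,D_1,D_2)$ is *achievable* if for every $\delta>0$ some code satisfies, for $j=1,2$,

$$\tfrac1n\log|\mathcal M_j|\ge R_j-\delta,\qquad \Pr[\hat M\ne M]\le\delta,\qquad I(M_2;Z^n)\le\delta,$$

$$\tfrac1n\sum_i\mathbb E\,d_j(S_{j,i},\hat S_{j,i})\le D_j+\delta .$$

Let $\mathcal R$ be the closed set of achievable tuples. Our converse allows randomized encoders, and our codes attaining $\mathcal R$ in Theorem 1 are deterministic.

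Under *full secrecy* there is no $M_1$, and the encoder may randomize, as it does in the proofs of [1]. Since it can draw a dummy $M_1$ privately, the full-secrecy region is the slice $R_1=0$ of $\mathcal R$.

Let $\hat s_j(x,y_1,y_2)$ minimize $\mathbb E[d_j(S_j,\hat s)\mid x,y_1,y_2]$ over $\hat s$, and put

$$c_j(x)=\mathbb E\big[d_j(S_j,\hat s_j(x,Y_1,Y_2))\mid X=x\big].$$

With these per-letter estimators, every code has distortion $\frac1n\sum_i\mathbb E\,c_j(X_i)$. For achievability, sensing is therefore just a constraint on input cost.

The channel is *physically degraded* if $X-B-Z$ is a Markov chain for every input law. It is *reversely physically degraded* if the same holds for $X-Z-B$.

### Statement

**Theorem 1** ([1, Theorems 1–4]). *Let $\mathcal R^*$ be the union, over input laws $p(x)$, of the tuples satisfying*

$$R_1+R_2\le I(X;B),\qquad R_2\le I(X;B|Z)+H(F|X,Z),\qquad D_j\ge\mathbb E\,c_j(X).\tag{1}$$

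*Then $\mathcal R\subseteq\mathcal R^*$ for every channel. Equality holds if the channel is physically degraded or reversely physically degraded.*

In [1] the degraded region is written with an auxiliary variable $V$ such that $V-X-(B,Z)$ is a Markov chain:

$$R_1+R_2\le I(V;Y_1|S_1),\qquad R_2\le H(Y_1,S_1|Y_2,S_2)-H(S_1|Y_1,Y_2,S_2,V).$$

This is the same region. The right sides equal $I(V;B)$ and $I(V,F;B|Z)$, and by data processing $V=X$ maximizes both. Since $F$ is a function of $B$,

$$I(X,F;B|Z)=H(B|Z)-H(B|X,F,Z)=I(X;B|Z)+H(F|X,Z).\tag{2}$$

For a reversely degraded channel, (2) equals $H(Y_1|Y_2,S_2)$, which is the expression in [1, Theorems 2 and 4].

In particular, $|\mathcal V|\le|\mathcal X|$ suffices. The statements in [1] also assert smaller cardinality bounds. These are false as printed, and Section 6 gives counterexamples and a correction.

## 2. Previous proofs and what is new

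**Previous proofs.** Without states or sensing, the secrecy capacity in both degraded cases is due to Ahlswede and Cai [2]. They extract a key from the feedback by a balanced-colouring lemma and combine encryption with a wiretap code. Bassi, Piantanida and Shamai [3] extend this block-Markov method to generalized feedback. They prove weak secrecy and then upgrade it to strong secrecy.

The proof of Theorem 1 in [1] has the same architecture. It uses:

- a dual source-coding protocol with several random binnings;
- Slepian–Wolf decoding and privacy amplification;
- a transfer to channel coding, and Fourier–Motzkin elimination;
- a one-time pad, with an analysis of leakage across chained blocks.

The extension [4] follows this route, and the 2026 survey [5] describes the result through the same key mechanism. For Gaussian channels, the Schalkwijk–Kailath scheme is known to be secret without a key [6]. I know of no earlier keyless proof of Theorem 1, or of its special case in [2].

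**What is new.** We replace the whole list above by one i.i.d. random table and one estimate, inequality (5) below. The degraded case uses a single block and quotes no coding, covering or hashing theorem. The reversely degraded case additionally quotes Shannon's channel coding theorem. The same argument gives the general inner bound [1, Proposition 1] with one of its constraints removed.

**Borrowed ideas.** Random code trees are standard for reliable communication with feedback [7]. Bounding leakage by a conditional Jensen inequality and a fractional power comes from channel resolvability without feedback [8, 9]. Sorting the paths of a tree by the time they leave a distinguished path is the spine method for branching random walks [10]. Treating sensing as an input cost follows [11]. Our converse is essentially the argument of [1, Proposition 4], included for completeness.

## 3. The tree code

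In this section and the next, $W(b,z|x)$ is any finite memoryless channel, and $F$ is any function of $B$ that is fed back. "Distortion" means the average of a given input cost $c_j$.

**Lemma 2.** *For every input law $p$, each tuple with*

$$R_1+R_2\le I(X;B),\qquad R_2\le\big[I(X;B)-I(X;Z)+H(F|X,Z)\big]^+,\qquad D_j\ge\mathbb E\,c_j(X)$$

*is achievable with a deterministic encoder.*

The idea is that Eve must average over both $M_1$ and the unknown feedback sequence. The feedback thus supplies $H(F|X,Z)$ nats of randomization per letter. Bob has seen it, so it costs him no rate.

**Proof.** Discard inputs with $p(x)=0$, and let $\kappa=1/\min_xp(x)$. We write $p$ also for the marginals and conditionals of $p(x)W(b,z|x)$. Note that $p(z|x)/p(z)\le\kappa$. Put

$$G=\frac{p(F,Z|X)}{p(Z)},\qquad g=\mathbb E\log G=I(X;Z)-H(F|X,Z).$$

*Rates.* Let $|\mathcal M_j|=\lceil e^{nr_j}\rceil$. If $R_2>0$, fix a small $\varepsilon>0$ and take $r_2=R_2-2\varepsilon$ and $r_1=I(X;B)-R_2+\varepsilon$. By hypothesis,

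$$r_1+r_2=I(X;B)-\varepsilon,\qquad r_1>R_1\ge0,\qquad r_1>g.\tag{3}$$

The definition of achievability permits $r_1>R_1$.

If $R_2=0$, take $r_2=0$ and $r_1=[I(X;B)-\varepsilon]^+$. The secrecy step below is then unnecessary, and so is the reliability step if $r_1=0$.

*The code.* For every message $m$, time $i\le n$ and string $f^{i-1}$, draw an entry $C(m,f^{i-1})$ independently from $p$. The table $C$ is known to everyone. The transmitter sends

$$X_i=C(M,F^{i-1}).$$

Let $T=(M,X^n,B^n,Z^n)$ be the transcript. Given $C$, the probability that $T=(m,x^n,b^n,z^n)$ is

$$\frac1{|\mathcal M|}\prod_{i=1}^n\mathbf 1\{C(m,f^{i-1})=x_i\}\,W(b_i,z_i|x_i).$$

This expression involves only $n$ distinct entries of the table. Hence, with $C$ random:

- **(a)** The triples $(X_i,B_i,Z_i)$ are i.i.d. with law $p(x)W(b,z|x)$.
- **(b)** Given $T$, the entries that the transmitter did not read are still i.i.d. with law $p$.

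*Reliability.* Bob knows $F^n$. He outputs the unique $m$, if there is one, for which

$$\prod_{i=1}^n\frac{p\big(B_i\mid C(m,F^{i-1})\big)}{p(B_i)}\ \ge\ e^{n(I(X;B)-\varepsilon/2)}.$$

By (a) and the law of large numbers, the true message passes this test with probability tending to $1$. For any other message, (b) shows that the product has conditional mean $1$ given $T$. By Markov's inequality and the union bound, some wrong message passes with probability at most $4e^{-n\varepsilon/2}$.

*Secrecy.* Eve's normalized likelihood of the message $m$ is

$$\Lambda_m=\frac{P(Z^n\mid m,C)}{\prod_ip(Z_i)}=\sum_{f^n}\ \prod_{i=1}^n\frac{p\big(f_i,Z_i\mid C(m,f^{i-1})\big)}{p(Z_i)} .$$

We bound its conditional mean given $T$. By (b), a factor containing an unread entry averages to $p(f_i|Z_i)$, and different entries average independently. Therefore

$$\mathbb E[\Lambda_m\mid T]=1\qquad\text{for }m\ne M.$$

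For $m=M$, sort the strings $f^n$ by the first time $k$ at which $f_k\ne F_k$, taking $k=n$ if there is none. Such a string uses the entries $X_1,\dots,X_k$, followed by $n-k$ distinct unread entries. Its term has conditional mean

$$G_1\cdots G_{k-1}\cdot\frac{p(f_k,Z_k|X_k)}{p(Z_k)}\cdot\prod_{i>k}p(f_i|Z_i),\qquad\text{where }G_i=\frac{p(F_i,Z_i|X_i)}{p(Z_i)}.$$

Summing over all $f_k,\dots,f_n$ can only overcount, and it gives $G_1\cdots G_{k-1}\,p(Z_k|X_k)/p(Z_k)$. Thus

$$\mathbb E[\Lambda_M\mid T]\le\kappa\sum_{k=1}^nG_1\cdots G_{k-1}.\tag{4}$$

For any $0<s\le1$ we now have

$$
\begin{aligned}
I(M_2;Z^n\mid C)
&\le\mathbb E\log\frac{P(Z^n\mid M_2,C)}{\prod_ip(Z_i)}
=\mathbb E\log\Big(\frac1{|\mathcal M_1|}\sum_{m_1}\Lambda_{(m_1,M_2)}\Big)\\
&\le\mathbb E\log\Big(1+\frac{\kappa}{|\mathcal M_1|}\sum_{k=1}^nG_1\cdots G_{k-1}\Big)\\
&\le\frac{\kappa^s}{s\,|\mathcal M_1|^s}\sum_{k=1}^n(\mathbb E\,G^s)^{k-1}.
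\end{aligned}\tag{5}
$$

The first inequality holds because the difference between its sides is an average relative entropy. The second is Jensen's inequality conditionally on $T$, together with (4). The third uses (a) and the bound $\log(1+\sum a_k)\le\frac1s\sum a_k^s$ for $a_k\ge0$. That bound follows from

$$\Big(1+\sum a_k\Big)^s\le1+\sum a_k^s\le\exp\sum a_k^s.$$

The variable $G$ takes finitely many positive values, so $\frac1s\log\mathbb E\,G^s\to g$ as $s\to0$. By (3), we can fix $s$ so small that

$$\theta:=e^{-sr_1}\max\{1,\mathbb E\,G^s\}<1.$$

Then (5) is at most $n\kappa^s\theta^n/s$, which tends to $0$.

*Fixing the table.* By (a), $\mathbb E\big|\frac1n\sum_ic_j(X_i)-\mathbb E\,c_j(X)\big|\to0$ for $j=1,2$. For each fixed table, add these two expected deviations, the error probability and the leakage. The sum is nonnegative and its average over tables tends to $0$. For large $n$, some table therefore makes all four quantities as small as required. Since $\varepsilon$ was arbitrarily small, the lemma follows. ∎

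**Achievability for physically degraded channels.** Here $I(X;B)-I(X;Z)=I(X;B|Z)$, so Lemma 2 gives exactly (1).

## 4. Reversely degraded and general channels

When Eve's channel is the better one, we use the words of an ordinary channel code as the letters of the tree code. Bob decodes these letters almost perfectly, so Eve has essentially no advantage over him. We state this with an auxiliary variable $U$, which also yields the general inner bound. Theorem 1 needs only $U=X$.

We use Shannon's coding theorem in its constant-composition form [12, Chapters 6 and 10]:

> For a finite channel $U\to B$ and a law $P_U$, there are codes $\{u^k(a):a\in\mathcal A_k\}$ with $\log|\mathcal A_k|=kI(U;B)+o(k)$ and error probability tending to $0$, in which all words have a common empirical distribution tending to $P_U$.

**Corollary 3.** *For every $P_{UX}$, with $U-X-(B,Z)$ a Markov chain, each tuple with*

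$$R_1+R_2\le I(X;B),\qquad R_2\le\big[I(X;B|U)-I(X;Z|U)\big]^++H(F|X,Z),\qquad D_j\ge\mathbb E\,c_j(X)$$

*is achievable with a deterministic encoder.*

**Proof.** We may assume that the difference in brackets is nonnegative, since otherwise we can replace $U$ by $X$.

Define a law on $\mathcal X^k$ as follows. Draw $A$ uniformly from $\mathcal A_k$, and then draw the $X_i$ independently from $P_{X|U}(\cdot\,|u_i(A))$. Fano's inequality gives $I(A;B^k)=kI(U;B)+o(k)$. The coordinates are independent given $A$, so

$$
\begin{aligned}
I(X^k;B^k)&=I(A;B^k)+I(X^k;B^k|A)=kI(U;B)+kI(X;B|U)+o(k),\\
I(X^k;Z^k)&\le\log|\mathcal A_k|+I(X^k;Z^k|A)=kI(U;B)+kI(X;Z|U)+o(k),\\
H(F^k|X^k,Z^k)&=kH(F|X,Z)+o(k).
\end{aligned}
$$

The first line equals $kI(X;B)+o(k)$, and the expected total costs are $k\,\mathbb E\,c_j(X)+o(k)$. Apply Lemma 2 with this input law, treating $k$ channel uses as one letter. Divide by $k$ and let $k\to\infty$, using that the achievable set is closed. ∎

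**Achievability for reversely physically degraded channels.** Here $I(X;B|Z)=0$, so Corollary 3 with $U=X$ gives (1).

**The general inner bound.** Let $U-V-X$ be a Markov chain. Apply Corollary 3 to the channel $V\to(B,Z)$ with costs $\mathbb E[c_j(X)|V=v]$, the transmitter simulating $P_{X|V}$ privately. This achieves $D_j\ge\mathbb E\,c_j(X)$ together with

$$R_1+R_2\le I(V;Y_1|S_1),$$

$$R_2\le\big[I(V;Y_1|S_1,U)-I(V;Y_2|S_2,U)\big]^++H(Y_1|Y_2,S_2,V).$$

This is [1, Proposition 1] without its additional constraint $R_1\le I(U;Y_1|S_1)$. Taking $U$ constant and $R_1=0$ gives [1, Proposition 3].

## 5. The converse

Take any code that meets the requirements with $\delta\le\frac12$, possibly with a randomized encoder. Let $p$ be the average of the laws of $X_1,\dots,X_n$, and let $(X,B,Z)$ have law $p(x)W(b,z|x)$.

The transcript has law

$$\frac1{|\mathcal M|}\prod_iP(x_i\mid m,x^{i-1},y_1^{i-1},y_2^{i-1})\,W(b_i,z_i|x_i).$$

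The encoder's factors do not involve the states. Hence, given $(M,X^n,Y_1^n,Y_2^n)$, the state pairs are independent, and the $i$-th pair has the single-letter posterior given $(X_i,Y_{1,i},Y_{2,i})$. This has two consequences. First, the estimators $\hat s_j$ are optimal, so

$$D_j+\delta\ge\mathbb E\,c_j(X).$$

Second, conditioning also on $S_2^n$,

$$H(B^n|M,X^n,F^n,Z^n)=\sum_iH(B_i|X_i,F_i,Z_i)=nH(B|X,F,Z).$$

By the chain rule, and the concavity of $I(X;B)$ and $H(B|Z)$ in $p$,

$$
\begin{aligned}
I(M;B^n)&\le\sum_iI(X_i;B_i)\le nI(X;B),\\
I(M_2;B^n)&\le I(M_2;Z^n)+I(M_2;B^n|Z^n)\\
&\le\delta+H(B^n|Z^n)-H(B^n|M,X^n,F^n,Z^n)\\
&\le\delta+n\big[H(B|Z)-H(B|X,F,Z)\big].
\end{aligned}
$$

By Fano's inequality, the two left sides are at least $(1-\delta)\log|\mathcal M|-h(\delta)$ and $(1-\delta)\log|\mathcal M_2|-h(\delta)$, where $h$ is the binary entropy. Divide by $n$ and let $\delta\to0$ along a sequence on which $p$ converges. By (2), the limit satisfies (1).

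This completes the proof of Theorem 1. It also gives the outer regions of [1, Propositions 2 and 4]. ∎

## 6. Two remarks on the statements in [1]

Nothing above depends on this section.

**Cardinality bounds.** Let $\mu=\min\{|\mathcal X|,\,|\mathcal Y_1||\mathcal S_1|,\,|\mathcal Y_2||\mathcal S_2|\}$. Theorems 1 and 2 of [1] assert that $|\mathcal V|\le\mu+1$ and $|\mathcal V|\le\mu$ suffice, respectively. Both assertions fail, even with constant states.

1. Let $Y_1=X$ be ternary and let $Y_2$ be constant. This channel is physically degraded and $\mu+1=2$. The rate $R_1=\log3$ is achievable, but a binary $V$ has $I(V;B)\le\log2$.

2. Let $\mathcal X=\{0,1,*\}$ and $Y_2=X$. Let $Y_1=X$ if $X\ne *$, and let $Y_1$ be a fair bit otherwise. This channel is reversely degraded and $\mu=2$. With $q=p(*)$, we have $H(F|Z)=q\log2$ and $I(X;B)\le(1-q)\log2$. So $R_2=\frac12\log2$ is achievable, but only with $p=(\frac14,\frac14,\frac12)$ and $I(V;B)=I(X;B)$. The last condition says $I(X;B|V)=0$. The three inputs have distinct output laws, so $V$ must determine $X$. Hence $|\mathcal V|\ge3$.

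A correct bound in both degraded cases is

$$|\mathcal V|\le\min\{|\mathcal X|,\ (|\mathcal Y_1|-1)|\mathcal S_1|+4\}.$$

Indeed, the constraints (1) depend on $p$ only through $P_B$, which has $(|\mathcal Y_1|-1)|\mathcal S_1|$ free parameters, and four linear functionals. These are the two costs, $H(B|X)$, and either $H(B|X,F,Z)$ in the degraded case or $H(F|X,Z)$ in the reversely degraded case. Minimize one cost while fixing all the other quantities. A vertex solution of this linear program is supported on at most $(|\mathcal Y_1|-1)|\mathcal S_1|+4$ inputs. Now take $V=X$.

**Randomization under full secrecy.** Private randomness cannot be avoided when $M_1$ is absent. Take constant states and $Y_1=X$ binary, and let $Y_2$ be $X$ erased with probability $\alpha\in(0,1)$. Theorem 1 gives the secret rate $\alpha\log2$. For a deterministic encoder, however, the chain rule gives

$$I(M;Z^n)=(1-\alpha)\sum_iH(X_i|Z^{i-1})\ge(1-\alpha)\,I(M;X^n,Z^n),$$

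so no positive rate is both reliable and secret.
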